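\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=(\roman*),nosep}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hb}{\mathrm{H}_b}
\newcommand{\m}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\IET}{IET}

\title{Bounded Cohomology of Topological Full Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

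\begin{document}
\maketitle

\begin{abstract}
\begin{center}\bfseries Abstract\end{center}
Let $G$ be a topological full group of the Cantor set which has dynamical comparison. Suppose that $G$ has no finite orbit and that its invariant probability measures, if there are any, are hyperfinite. We prove that the bounded cohomology of $G$ vanishes in positive degrees for all separable dual coefficients. This applies to Thompson's group $V$, to the homeomorphism group of the Cantor set and to the full group of every free action of an infinite amenable group. It also gives the same vanishing for the group of interval exchange transformations.

Without hyperfiniteness, but assuming that every minimal set carries an invariant measure, we identify the real bounded cohomology of $G$ with that of its completion in measure. This cohomology can be non-zero, which answers a question of Andritsch in the negative.
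\end{abstract}

\tableofcontents

\section{Introduction}

We first recall the vanishing results on which this paper builds, and two questions which they leave open.

\subsection{Background and Earlier Vanishing Results}

By a theorem of Johnson \cite{Joh}, a group is amenable exactly when its bounded cohomology vanishes in positive degrees for all dual coefficients. A group is called \emph{boundedly acyclic} if this vanishing holds for the trivial module $\RR$. The first non-amenable examples are due to Matsumoto and Morita \cite{MM}.

An intermediate property was discovered by Monod \cite{Mon22}, who established it for lamplighter groups and for Thompson's group $F$. We call a group $H$ \emph{separably boundedly acyclic} if $\Hb^n(H;E)=0$ for all $n\geq1$ and all separable dual Banach $H$-modules $E$. Campagnolo, Fournier-Facio, Lodha and Moraschini found an algebraic criterion for this property. We will use the following special case.

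\begin{theorem}[{\cite{CFFLM}}]\label{thm:ccc}
Suppose that for every finite subset $F$ of a group $H$ there is $t\in H$ with $t^2=1$ such that $F$ and $tFt$ commute elementwise. Then $H$ is separably boundedly acyclic.
\end{theorem}

This criterion never applies directly to a non-abelian finitely generated group. For groups acting on the Cantor set $K$, Andritsch combined the bounded acyclicity of stabilizers with the fat points of Monod and Nariman \cite{MN}.

\begin{theorem}[{\cite{And}}]
The group $\Homeo(K)$ and Thompson's group $V$ are boundedly acyclic.
\end{theorem}

The most general extension of this theorem known to us is due to Wu, Wu, Zhao and Zhou. An action is \emph{extremely proximal} if every proper closed subset can be moved into every non-empty open subset.

\begin{theorem}[{\cite[Theorem 6.2]{WWZZ}}]\label{thm:wwzz}
A topological full group whose action on $K$ is extremely proximal is boundedly acyclic.
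\end{theorem}

These two theorems concern trivial coefficients, and groups which preserve no probability measure. They do not decide the following questions.

\begin{question}[{\cite[Section 5]{And}}]\label{q:and}
Must a topological full group be boundedly acyclic if it acts highly transitively on a dense subset of $K$?
\end{question}

\begin{question}[{\cite[Question 5.44]{CFFLM}}]\label{q:iet}
Is the group $\IET$ of interval exchange transformations of $[0,1)$ boundedly acyclic? Is it separably boundedly acyclic?
\end{question}

\subsection{Present Work}

Our results show that the bounded cohomology of a topological full group $G$ is governed by the set $M(G)$ of its invariant Borel probability measures, provided that these measures control the clopen sets. A similar hypothesis appears in Li's computation of the ordinary homology of full groups \cite{Li}.

\begin{definition}\label{def:comparison}
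A subset of $K$ is \emph{complete} if it meets every $G$-orbit. For clopen sets $U,W$ we write $U\preceq W$ if there is an injection $U\to W$ which is piecewise in $G$. The group $G$ has \emph{comparison} if $U\preceq W$ whenever $W$ is complete and $\mu(U)<\mu(W)$ for all $\mu\in M(G)$.
\end{definition}

\subsubsection{Vanishing with Coefficients}

\begin{definition}\label{def:hyperfinite}
A clopen set $N$ \emph{cuts} a finite set $F\subseteq G$ if the graph with vertex set $K\setminus N$ and edges $\{x,gx\}$, $g\in F$, has components of uniformly bounded size. A measure $\mu\in M(G)$ is \emph{hyperfinite} if every finite subset of $G$ is cut by clopen sets of arbitrarily small $\mu$-measure.
\end{definition}

For essentially free actions this follows from hyperfiniteness of the orbit relation in the usual sense, see Appendix~\ref{app}. Our main result does not assume minimality, and it allows $M(G)$ to be empty.

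\begin{theorem}\label{thm:A}
Let $G$ be a topological full group with comparison and without finite orbits. If every $\mu\in M(G)$ is hyperfinite, then $G$ is separably boundedly acyclic.
\end{theorem}

\begin{corollary}\label{cor:examples}
The following groups are separably boundedly acyclic:
\begin{enumerate}
\item every topological full group with comparison and no invariant probability measure, in particular $V$, $\Homeo(K)$ and all the groups in Theorem~\ref{thm:wwzz};
\item the topological full group of every free action of a countably infinite amenable group on $K$;
\item the group $\IET$.
\end{enumerate}
\end{corollary}

Part (iii) answers both halves of Question~\ref{q:iet}. Part (ii) uses the recent theorem of Glasner and Liu \cite{GL} that actions of amenable groups have comparison. Already for $\ZZ^2$ the groups in (ii) can contain free subgroups \cite{EM}. Since $V$ is not amenable, the separability assumption cannot be removed from (i).

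The proof keeps the outline of \cite{And}: we show that certain stabilizers are acyclic and then let $G$ act on fat points. Both steps need a new argument. If a measure is preserved, a set of large measure cannot be displaced, so Theorem~\ref{thm:ccc} is not available for the stabilizers. We replace it by Proposition~\ref{prop:criterion}, in which only a small error term has to be displaced. Its proof is a martingale version of Monod's ergodic argument for lamplighters \cite{Mon22}. With non-trivial coefficients, one also has to control the vectors fixed by the stabilizers. We do this by choosing the fat points, depending on the module, from an uncountable supply.

\subsubsection{Arbitrary Invariant Measures}

For a clopen set $U$ put $\m(U):=\sup_{\mu\in M(G)}\mu(U)$, with $\sup\emptyset=0$. For $g\in G$ put
\[
\ell(g):=\inf\{\m(U)\mid U\text{ is clopen and $g$ is supported in }U\}.
\]
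Then $d(g,h):=\ell(g^{-1}h)$ is a bi-invariant pseudometric. We call the associated complete metric group $\overline G$ the \emph{completion in measure} of $G$. In the next statement $\overline G$ is regarded as a discrete group.

\begin{theorem}\label{thm:B}
Let $G$ be a topological full group with comparison such that every minimal set carries an invariant probability measure. Then $G\to\overline G$ induces an isomorphism $\Hb^n(\overline G;\RR)\cong\Hb^n(G;\RR)$ for all $n\geq0$.
\end{theorem}

If $M(G)$ is empty then $\overline G$ is trivial, and the same conclusion is contained in Corollary~\ref{cor:examples}(i). For a free, minimal, uniquely ergodic action of a countable group, $\overline G$ is the measurable full group of the orbit relation. Among such actions with comparison, $\Hb^*(G;\RR)$ is therefore an invariant of measurable orbit equivalence (Remark~\ref{rem:OE}).

This invariant is not always zero. To see this we use the averaging construction of Gambaudo--Ghys \cite{GG} and Brandenbursky--Marcinkowski \cite{BM}.

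\begin{theorem}\label{thm:C}
Let a countable group $\Gamma$ act topologically freely on $K$, preserving a probability measure. Then the restriction map $\Hb^n([[\Gamma]];\RR)\to\Hb^n(\Gamma;\RR)$ is split surjective for all $n\geq0$.
\end{theorem}

\begin{corollary}\label{cor:sharp}\leavevmode
\begin{enumerate}
\item There is a minimal topological full group with comparison which is highly transitive on every orbit and whose second real bounded cohomology is infinite dimensional.
\item Let $\Gamma$ be a countable group which is not boundedly acyclic. Suppose that it acts topologically freely on $K$ and that $[[\Gamma]]$ has comparison. Then $[[\Gamma]]$ is boundedly acyclic if and only if there is no invariant probability measure.
\end{enumerate}
\end{corollary}

So the answer to Question~\ref{q:and} is negative, and the hypothesis on measures in Theorem~\ref{thm:A} cannot be dropped.

\subsection{Organisation}

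Section~\ref{sec:bc} contains the cohomological tools, including the vanishing criterion. Section~\ref{sec:full} contains the dynamical lemmas. Theorem~\ref{thm:A} and Corollary~\ref{cor:examples} are proved in Section~\ref{sec:vanishing}, and the remaining results in Section~\ref{sec:measures}. Section~\ref{sec:outlook} lists what is left open. Appendix~\ref{app} relates Definition~\ref{def:hyperfinite} to measurable hyperfiniteness.

\subsection{Notations and Conventions}

Bounded cohomology is always that of discrete groups, and Banach spaces are real. A permutation is \emph{supported in} a set if it fixes every point outside it. We fix a non-principal ultrafilter $\UU$ on $\NN$.

A map from a clopen set $U\subseteq K$ to $K$ is \emph{piecewise in $G$} if it agrees with an element of $G$ on each part of some finite clopen partition of $U$. A subgroup $G\leq\Homeo(K)$ is a \emph{topological full group} if it contains all homeomorphisms which are piecewise in $G$. The smallest such group containing $\Gamma$ is denoted by $[[\Gamma]]$.

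If $\varphi\colon U\to K\setminus U$ is injective and piecewise in $G$, the \emph{swap along $\varphi$} is the element of $G$ which equals $\varphi$ on $U$, equals $\varphi^{-1}$ on $\varphi(U)$ and fixes all other points. A \emph{minimal set} is a minimal non-empty closed invariant subset of $K$. For a closed set $P$, the \emph{rigid stabilizer} $G_{(P)}$ consists of the elements which are the identity near $P$. An action is \emph{topologically free} if the fixed set of every non-trivial element has empty interior.

\section{Bounded Cohomology}\label{sec:bc}

A \emph{dual $H$-module} is the dual $E$ of a Banach space with an isometric linear $H$-action. Thus $H$ acts on $E$ by weak-$*$ continuous isometries. We call $E$ \emph{separable} if it is norm separable. An $n$-cochain is a bounded equivariant map $H^{n+1}\to E$, and $\Hb^*(H;E)$ is the cohomology of these cochains under the simplicial differential $\delta$. Every class is represented by an alternating cocycle \cite[Section 4.10]{Fri}. Limits of cochains are taken pointwise in the weak-$*$ topology. In this topology the cochains of norm at most $C$ form a compact set.

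\subsection{Averaging and Compactness}

Let $\nu$ be a finitely supported probability measure on $H$. For an $n$-cochain $c$ put
\[
c^\nu(g_0,\dots,g_n):=\EE\,c(g_0k_0,\dots,g_nk_n),
\]
where the $k_i$ are independent with law $\nu$.

\begin{lemma}\label{lem:average}
Let $c$ be an alternating cocycle of degree $n\geq1$ and let $(\nu_r)$ be a sequence of finitely supported probability measures. Then $c':=\lim_{r\to\UU}c^{\nu_r}$ is an alternating cocycle with $\|c'\|\leq\|c\|$, and $c'-c=\delta b$ for a cochain $b$ with $\|b\|\leq n\|c\|$.
\end{lemma}

\begin{proof}
The usual prism identity gives $c^\nu-c=\delta b^\nu$, where
\[
b^\nu(g_0,\dots,g_{n-1})=\sum_{i=0}^{n-1}(-1)^i\,\EE\,c(g_0,\dots,g_i,g_ik_i,\dots,g_{n-1}k_{n-1}).
\]
The cochain $c^\nu$ is alternating because the $k_i$ are independent and identically distributed. Now pass to the limit.
\end{proof}

\begin{lemma}\label{lem:compact}
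Let $E$ be a dual $H$-module and $n\geq1$.
\begin{enumerate}
\item Let $c$ be an $n$-cocycle and $C>0$. If for every finite $F\subseteq H$ there is a cochain $b_F$ with $\|b_F\|\leq C$ and $\delta b_F=c$ on $F^{n+1}$, then $c$ is a coboundary.
\item If every countable subset of $H$ lies in a subgroup $H_0$ with $\Hb^n(H_0;E)=0$, then $\Hb^n(H;E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a cluster point of the net $(b_F)$.

For (ii), suppose that a cocycle $c$ is not a coboundary. Then for each $C\in\NN$ the hypothesis of (i) fails for some finite set $F_C$. Choose $H_0$ containing all the $F_C$. A bounded primitive of $c$ on $H_0$ extends equivariantly to the $H$-translates of $H_0^n$, and by zero to the rest of $H^n$. For $C$ larger than its norm, this contradicts the choice of $F_C$.
\end{proof}

\subsection{Generic Relations}

A symmetric relation $\perp$ on a set $\Omega$ is \emph{generic} if for every finite subset of $\Omega$ some element is related to all its members. Let $\Omega_p$ be the set of $(p+1)$-tuples with pairwise related entries. The following is the version with coefficients of the tool used in \cite{MN,And}.

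\begin{proposition}\label{prop:generic}
Let $G$ act on $\Omega$ preserving a generic relation, and let $E$ be a dual $G$-module. Suppose that, for all $p\geq0$, the action on $\Omega_p$ is transitive and its stabilizer $S_p$ satisfies $\Hb^n(S_p;E)=0$ for all $n\geq1$. Then $\Hb^*(G;E)$ is the cohomology of the complex $\ell^\infty(\Omega_\bullet;E)^G$.
\end{proposition}

\begin{proof}
By genericity there is an ultrafilter on $\Omega$ which contains $\{\sigma\mid\sigma\perp\tau\}$ for every $\tau$. The weak-$*$ limit of $f(\sigma,\sigma_0,\dots,\sigma_{p-1})$ in $\sigma$ along this ultrafilter defines a contracting homotopy. Hence
\[
0\to E\to\ell^\infty(\Omega_0;E)\to\ell^\infty(\Omega_1;E)\to\cdots
\]
is exact. The Eckmann--Shapiro lemma \cite[Proposition 10.1.3]{Mon01} gives
\[
\Hb^n(G;\ell^\infty(\Omega_p;E))\cong\Hb^n(S_p;E)=0\qquad(n\geq1).
\]
The invariants of a resolution by Banach modules with this vanishing property compute $\Hb^*(G;E)$, by dimension shifting \cite[Proposition 2.5.4]{MR}.
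\end{proof}

\subsection{A Vanishing Criterion}

Separability enters through the following classical fact. A separable dual space has the Radon--Nikodym property, so every uniformly bounded martingale with values in it converges in $L^1$-norm \cite[Chapters III and V]{DU}.

\begin{proposition}\label{prop:criterion}
Let $H$ act faithfully on a set $X$. Suppose that for every finite $F\subseteq H$ there are pairwise disjoint sets $Z,O_1,O_2,\ldots\subseteq X$ and a countable locally finite subgroup $A\leq H$ such that the following holds for all $j\geq1$:
\begin{enumerate}
\item every $g\in F$ can be written as $g=h_j(g)a_j(g)$, where both factors are supported in $Z$ and $a_j(g)\in A$;
\item there is $t_j\in A$ with $t_j^2=1$, supported in $Z\cup O_j$, such that $f_j(g):=t_jh_j(g)t_j$ is supported in $O_j$ for all $g\in F$.
\end{enumerate}
Then $H$ is separably boundedly acyclic.
\end{proposition}

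\begin{proof}
Let $E$ be a separable dual module and let $c$ be an alternating cocycle of degree $n\geq1$. Fix a non-empty finite set $F\subseteq H$ together with the data in the statement.

Exhaust $A$ by an increasing sequence of finite subgroups, and apply Lemma~\ref{lem:average} to their uniform measures. The resulting cocycle $c_A$ is invariant under right multiplication by $A$ in each variable separately.

Next let $\nu_r$ be the law of $f_1(z_1)\cdots f_r(z_r)$, where the $z_l$ are independent and uniform in $F$. Put $\tilde c:=\lim_{r\to\UU}(c_A)^{\nu_r}$. Then $c-\tilde c$ has a primitive of norm at most $2n\|c\|$. By Lemma~\ref{lem:compact}(i), it suffices to show that $\tilde c$ vanishes on $I:=F^{n+1}$.

Let $y^0,y^1,\dots$ be independent uniform elements of $I$, and write $y^l=(y^l_0,\dots,y^l_n)$. Define
\[
\Phi_r(y^0,\dots,y^r):=c_A\Big(\big(y^0_i\,f_1(y^1_i)\cdots f_r(y^r_i)\big)_{0\leq i\leq n}\Big).
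\]

\medskip\noindent\textbf{Claim.} For $1\leq j\leq r$, applying $t_j$ to $\Phi_r$ has the same effect as exchanging the variables $y^0$ and $y^j$.

\smallskip
The element $a_j(y^0_i)$ is supported in $Z$, so it commutes with the values of all the maps $f_l$. Since it lies in $A$, we may replace $y^0_i$ by $h_j(y^0_i)$ in the definition of $\Phi_r$. As $c_A$ is equivariant and $t_j\in A$, we have
\[
t_j\,c_A(g_0,\dots,g_n)=c_A(t_jg_0t_j,\dots,t_jg_nt_j).
\]
Conjugation by $t_j$ exchanges $h_j(g)$ with $f_j(g)$, and it fixes $f_l(g)$ for $l\neq j$. All the factors commute, so
\[
t_j\Big(h_j(y^0_i)\prod_{l}f_l(y^l_i)\Big)t_j=h_j(y^j_i)\,f_j(y^0_i)\prod_{l\neq j}f_l(y^l_i).
\]
Finally we may replace $h_j(y^j_i)$ by $y^j_i$, for the same reason as before. \hfill$\dashv$

\medskip
For $j\geq0$ put
\[
M_j(y^0,\dots,y^j):=\lim_{r\to\UU}\EE[\Phi_r\mid y^0,\dots,y^j].
\]
The conditional expectations are finite averages, so $(M_j)$ is a uniformly bounded $E$-valued martingale. Moreover $M_0=\tilde c|_I$, and $\EE M_0=0$ because $\tilde c$ is alternating.

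Since $t_j$ is weak-$*$ continuous, the claim passes to $M_j$. Hence, for $y\in I$ and $j\geq1$,
\[
\EE[M_j\mid y^j=y]=t_j\,\EE[M_j\mid y^0=y]=t_j\,\tilde c(y).
\]
On the other hand, $M_{j-1}$ does not depend on $y^j$, so $\EE[M_{j-1}\mid y^j=y]=0$. The event $y^j=y$ has probability $1/|I|$. Therefore
\[
\|\tilde c(y)\|=\big\|\EE[M_j-M_{j-1}\mid y^j=y]\big\|\leq|I|\cdot\EE\|M_j-M_{j-1}\|.
\]
The right-hand side tends to zero by martingale convergence, and the left-hand side does not depend on $j$. Thus $\tilde c(y)=0$.
\end{proof}

\section{Topological Full Groups}\label{sec:full}

Throughout this section, $G$ is a topological full group with comparison and without finite orbits.

\subsection{Complete and Thin Sets}

An open set is complete if and only if it meets every minimal set. By compactness, it then contains a complete clopen set. Finitely many translates of a complete clopen set $W$ cover $K$. Hence the numbers $\mu(W)$, $\mu\in M(G)$, are bounded away from zero, and comparison gives a constant $\delta(W)>0$ such that
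\begin{equation}\label{eq:small}
\m(U)<\delta(W)\quad\Longrightarrow\quad U\preceq W
\end{equation}
for all clopen sets $U$.

\begin{lemma}\label{lem:halving}
For every complete clopen set $W$ there are a complete clopen set $W_0\subseteq W$ and an involution $\tau\in G$ with $\tau W_0\subseteq W\setminus W_0$. Consequently, $W$ contains infinitely many pairwise disjoint complete clopen sets, and it contains complete clopen sets on which $\m$ is arbitrarily small.
\end{lemma}

\begin{proof}
Every orbit is infinite and finitely many translates of $W$ cover $K$. So every orbit meets $W$ in infinitely many points. By compactness, there are a clopen partition $W=D_1\sqcup\dots\sqcup D_r$ and elements $g_i\in G$ with $g_iD_i\subseteq W\setminus D_i$. Define inductively
\[
C_i:=\Big\{x\in D_i\ \Big|\ x,\,g_ix\notin\bigcup_{l<i}(C_l\cup g_lC_l)\Big\}.
\]
The clopen sets $C_i$ and $g_iC_i$, $1\leq i\leq r$, are pairwise disjoint. Let $W_0:=\bigcup_i C_i$, and let $\tau$ be the swap along the map which equals $g_i$ on $C_i$. For $x\in D_i$, at least one of $x$ and $g_ix$ lies in $W_0\cup\tau W_0$. Hence $W_0$ is complete.

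The last assertion follows by iteration, since $\tau W_0$ is also complete and $\m(W_0)\leq\m(W)/2$.
\end{proof}

\begin{definition}
A closed set $P\subseteq K$ is \emph{thin} if $\mu(P)=0$ for all $\mu\in M(G)$, and $P\cap Y$ has empty interior in $Y$ for every minimal set $Y$.
\end{definition}

Closed subsets, translates and finite unions of thin sets are thin. Removing a thin set from a complete open set leaves a complete open set. By Dini's theorem on the compact space $M(G)$, a thin set has clopen neighborhoods on which $\m$ is arbitrarily small.

If $G$ is minimal, every point is thin, and points can play the role of the sets $P_\alpha$ below. In general we need sets which meet all minimal sets at once.

\begin{lemma}\label{lem:family}
There is a thin set $P_*$ containing pairwise disjoint closed sets $P_\alpha$, $\alpha\in\{0,1\}^{\NN}$, each of which meets every minimal set.
\end{lemma}

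\begin{proof}
Enumerate the clopen subsets of $K$ as $D_1,D_2,\dots$. We construct complete clopen sets $W_w$ indexed by finite binary words, starting with $W_\emptyset=K$.

Suppose that the sets of level $j-1$ are given. For each word $v$ of length $j-1$, choose disjoint complete clopen sets $W'_{v0},W'_{v1}\subseteq W_v$ on which $\m$ is at most $4^{-j}$. For $|w|=j$, apply Lemma~\ref{lem:halving} to $W'_w$ to obtain a set $C_w$ and an involution $\tau_w$. Let $W_w$ contain one point from each pair $\{x,\tau_wx\}$ with $x\in C_w$. We take $\tau_wx$ if $x\in D_j$ and $\tau_wx\notin D_j$, and we take $x$ otherwise.

The set $W_w$ is complete and clopen. If $y\in W_w\cap D_j$, then $\tau_wy\in D_j\cap(W'_w\setminus W_w)$. Hence $\bigcup_{|w|=j}W_w$ contains no non-empty set of the form $Y\cap D_j$ with $Y$ invariant. The value of $\m$ on this union is at most $2^{-j}$. It follows that
\[
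P_*:=\bigcap_j\bigcup_{|w|=j}W_w
\]
is thin. Let $P_\alpha$ be the intersection of the sets $W_w$ over the prefixes $w$ of $\alpha$. It meets every minimal set by compactness.
\end{proof}

\begin{lemma}\label{lem:moving}
Let $P$ and $R$ be disjoint thin sets.
\begin{enumerate}
\item For every thin set $Q$ there is $u\in G_{(R)}$ with $uP\cap Q=\emptyset$.
\item Let $\varphi$ be an injection, piecewise in $G$, defined on a clopen neighborhood of $P$. If $\varphi(P)\cap R=\emptyset$, then some $h\in G_{(R)}$ agrees with $\varphi$ near $P$.
\item We have $G=G_{(P)}G_{(R)}G_{(P)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a complete clopen set $W$ disjoint from $P\cup Q\cup R$. Choose a clopen neighborhood $U$ of $P$ which is disjoint from $W\cup R$ and satisfies $\m(U)<\delta(W)$. By \eqref{eq:small} there is an injection $U\to W$ piecewise in $G$. Let $u$ be the swap along it.

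(ii) The set $\varphi(P)$ is thin, so (i) gives $u\in G_{(R)}$ with $u\varphi(P)\cap P=\emptyset$. For a small clopen neighborhood $U$ of $P$, the sets $U$, $u\varphi(U)$ and $R$ are pairwise disjoint. If $s$ is the swap along $u\varphi|_U$, then $h:=u^{-1}s$ works.

(iii) Let $g\in G$. Applying (i) with the roles of $P$ and $R$ exchanged gives $u\in G_{(P)}$ with $uR\cap gP=\emptyset$. By (ii), some $h\in G_{(R)}$ agrees with $u^{-1}g$ near $P$. Then $g=u\cdot h\cdot(h^{-1}u^{-1}g)$, and the last factor lies in $G_{(P)}$.
\end{proof}

\subsection{Hyperfinite Measures}

A finitely generated permutation group whose orbits have uniformly bounded size is finite, since it embeds in a power of a finite symmetric group. We use this to turn cutting sets into finite subgroups.

\begin{lemma}\label{lem:closing}
Let $B\leq G$ be a finite subgroup, let $F\subseteq G$ be finite, and let $N$ cut $F\cup B$. Put $N':=BN\cup F^{-1}BN$. Then there are elements $a(g)\in G$, for $g\in F$, such that:
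\begin{enumerate}
\item $a(g)$ agrees with $g$ outside $N'$ and fixes every point fixed by $g$;
\item $B$ and the elements $a(g)$ generate a finite group.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the equivalence relation generated by the $B$-orbits and by the pairs $(x,gx)$ with $g\in F$ and $x\notin N'$. The latter pairs avoid $BN$. So each class is either a $B$-orbit inside $BN$, or lies in a component of the graph of $F\cup B$ on $K\setminus N$. Thus the classes have bounded size.

Fix $g\in F$. For $y\in N'$, let $k(y)\geq0$ be maximal such that $g^{-1}y,\dots,g^{-k(y)}y\notin N'$. These points are distinct and equivalent to $y$. Hence $k$ is bounded, and it is locally constant. Define
\[
a(g)y:=g^{-k(y)}y\quad\text{for }y\in N',\qquad a(g)x:=gx\quad\text{for }x\notin N'.
\]
This map cyclically permutes each chain $g^{-k(y)}y,\dots,g^{-1}y,y$. The points in no such chain form periodic $g$-orbits which avoid $N'$, and there the map equals $g$. So $a(g)$ is a bijection which is piecewise a power of $g$. It therefore lies in $G$ and satisfies (i). It preserves every class, which gives (ii).
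\end{proof}

The next lemma treats all invariant measures at once. It is a greedy tiling argument in the tradition of Ornstein--Weiss \cite{OW}; compare the almost finiteness in measure of Kerr--Szab\'o \cite{KS}.

\begin{lemma}\label{lem:uniform}
Suppose that every $\mu\in M(G)$ is hyperfinite. Then every finite set $F\subseteq G$ is cut by clopen sets $N$ with $\m(N)$ arbitrarily small.
\end{lemma}

\begin{proof}
If $M(G)=\emptyset$, take $N=K$. Otherwise we may assume that $F=F^{-1}$. Fix $\eta>0$. Use Lemma~\ref{lem:closing} with trivial $B$, together with the compactness of $M(G)$. This gives clopen sets $N_1,\dots,N_r$ and finite subgroups $B_1,\dots,B_r$ with two properties:
\begin{itemize}[nosep]
\item $gx\in B_ix$ for all $g\in F$ and $x\notin N_i$;
\item every $\mu\in M(G)$ satisfies $\mu(N_i)<\eta^2$ for some $i$.
\end{itemize}
Let $\mathcal{A}_i$ be the operator which averages a function over $B_i$. Put $R_0:=K$ and define
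\[
Y_i:=\{\mathcal{A}_i\one_{N_i}\leq\eta\,\mathcal{A}_i\one_{R_{i-1}}\},\qquad T_i:=R_{i-1}\cap Y_i,\qquad R_i:=R_{i-1}\setminus Y_i.
\]
These sets are clopen, $Y_i$ is $B_i$-invariant, and $T_1,\dots,T_r,R_r$ partition $K$. Let
\[
N:=R_r\cup\bigcup_i(Y_i\cap N_i).
\]

Let $\mu\in M(G)$. Integrating over $Y_i$ gives $\mu(Y_i\cap N_i)\leq\eta\,\mu(T_i)$ for every $i$. Integrating over $K\setminus Y_i$ gives $\mu(R_i)\leq\mu(N_i)/\eta$, which is less than $\eta$ for some $i$. Since $R_r\subseteq R_i$, we obtain $\m(N)\leq2\eta$.

Now let $g\in F$ and suppose that $x,gx\notin N$, say $x\in T_i$ and $gx\in T_l$. Then $x\notin N_i$, so $gx\in B_ix\subseteq Y_i$. Hence $gx\notin R_i$, which forces $l\leq i$. By symmetry $l=i$. So every component of the graph on $K\setminus N$ lies in a single $T_i$, and then in a single $B_i$-orbit.
\end{proof}

\section{Full Groups with Hyperfinite Measures}\label{sec:vanishing}

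In Sections~\ref{sec:stab}--\ref{sec:proofA}, the group $G$ satisfies the hypotheses of Theorem~\ref{thm:A}.

\subsection{Bounded Acyclicity of Rigid Stabilizers}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Let $Q$ be a thin set which meets every minimal set. Then $G_{(Q)}$ is separably boundedly acyclic.
\end{proposition}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:criterion}. Let $F\subseteq G_{(Q)}$ be finite. Choose a clopen set $Z$, disjoint from $Q$, in which all elements of $F$ are supported. The open set $K\setminus Z$ contains $Q$, so it is complete. It stays complete when $Q$ is removed. By Lemma~\ref{lem:halving}, there are pairwise disjoint complete clopen sets $O_1,O_2,\ldots\subseteq K\setminus(Z\cup Q)$.

We construct finite groups $1=B_0\leq B_1\leq\cdots$ supported in $Z$. Given $B_{j-1}$, Lemma~\ref{lem:uniform} provides a set $N$ which cuts $F\cup B_{j-1}$, with $\m(N)$ as small as we like. Lemma~\ref{lem:closing} then gives a set $N'$ and elements $a_j(g)$ supported in $Z$. Together with $B_{j-1}$, these elements generate a finite group $B_j$.

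The elements $h_j(g):=g\,a_j(g)^{-1}$ are supported in $N_j:=Z\cap FN'$, and
\[
\m(N_j)\leq|F|\,(1+|F|)\,|B_{j-1}|\,\m(N).
\]
We choose $N$ so that $\m(N_j)<\delta(O_j)$. Let $t_j$ be the swap along an injection $N_j\to O_j$ given by \eqref{eq:small}. Then $t_jh_j(g)t_j$ is supported in $O_j$.

Put $A_r:=\langle B_r,t_1,\dots,t_r\rangle$. This group is supported in a clopen set disjoint from $Q$, so it lies in $G_{(Q)}$. For each $B_r$-orbit $Y\subseteq Z$, the set
\[
Y\cup\bigcup_{j\leq r}t_j(Y\cap N_j)
\]
is $A_r$-invariant, and $A_r$ fixes every point outside these sets. So the orbits of $A_r$ have at most $(r+1)|B_r|$ points, and $A_r$ is finite. The group $A:=\bigcup_rA_r$ has all the required properties.
\end{proof}

\subsection{Fat Sets and their Generic Relation}

Fix sets $P_*$ and $P_\alpha$ as in Lemma~\ref{lem:family}. A \emph{fat set of type $\alpha$} is an element of
\[
\Omega^\alpha:=G/G_{(P_\alpha)},
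\]
that is, the germ along $P_\alpha$ of an element $g\in G$. Its \emph{core} is $gP_\alpha$. Two fat sets are related if their cores are disjoint. This relation is symmetric and $G$-invariant.

\begin{lemma}\label{lem:fat}
The relation is generic, and $G$ acts transitively on $\Omega^\alpha_p$ for all $p\geq0$. The stabilizer of a tuple is $G_{(Q)}$, where $Q$ is the union of its cores. This stabilizer is separably boundedly acyclic.
\end{lemma}

\begin{proof}
A finite union of cores is thin. So genericity follows from Lemma~\ref{lem:moving}(i) with $R=\emptyset$.

Consider two tuples, represented by $(g_i)$ and $(g_i')$. The map which equals $g_i'g_i^{-1}$ near $g_iP_\alpha$ is injective on a small clopen neighborhood of $\bigcup_ig_iP_\alpha$. By Lemma~\ref{lem:moving}(ii), it agrees near this union with an element of $G$. This proves transitivity.

The stabilizer of $gG_{(P_\alpha)}$ is $G_{(gP_\alpha)}$. Hence the stabilizer of a tuple is $G_{(Q)}$, and Proposition~\ref{prop:stab} applies to it.
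\end{proof}

\subsection{Invariant Vectors of the Stabilizers}

The stabilizers can fix more vectors than $G$ does. This happens, for example, in the space of square-summable functions on $\Omega^\alpha$. For a given separable module, however, it happens for only countably many types.

\begin{lemma}\label{lem:vectors}
Let $G$ act by linear isometries on a separable Banach space $E$. Then there is $\alpha$ such that $E^S=E^G$ for the stabilizer $S$ of every tuple in every $\Omega^\alpha_p$.
\end{lemma}

\begin{proof}
It suffices to show that, for fixed $p$, the assertion fails for only countably many $\alpha$. By Lemma~\ref{lem:moving}(i), there are $u_0,\dots,u_p\in G$ such that the sets $u_iP_*$ are pairwise disjoint. The thin sets $Q_\alpha:=\bigcup_iu_iP_\alpha$ are then pairwise disjoint. By Lemma~\ref{lem:fat}, the stabilizers for $\Omega_p^\alpha$ are the conjugates of $G_{(Q_\alpha)}$.

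Suppose that for uncountably many $\alpha$ there is a vector $v_\alpha$ which is fixed by $G_{(Q_\alpha)}$ but not by $G$. Then there is $\varepsilon>0$ such that uncountably many of these vectors satisfy
\[
\sup_{g\in G}\|gv_\alpha-v_\alpha\|>2\varepsilon.
\]
By separability, two of them, with $\alpha\neq\beta$, satisfy $\|v_\alpha-v_\beta\|<\varepsilon$.

By Lemma~\ref{lem:moving}(iii), any $g\in G$ has the form $g=uhu'$ with $u,u'\in G_{(Q_\alpha)}$ and $h\in G_{(Q_\beta)}$. Thus
\[
\|gv_\alpha-v_\alpha\|=\|hv_\alpha-v_\alpha\|\leq2\|v_\alpha-v_\beta\|<2\varepsilon,
\]
which is a contradiction.
\end{proof}

\subsection{Bounded Cohomology of the Full Group}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $E$ be a separable dual $G$-module, and choose $\alpha$ as in Lemma~\ref{lem:vectors}. By Lemma~\ref{lem:fat} and Proposition~\ref{prop:generic}, the complex $\ell^\infty(\Omega^\alpha_\bullet;E)^G$ computes $\Hb^*(G;E)$.

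The value of an equivariant function at a tuple is fixed by the stabilizer of that tuple, so it lies in $E^G$. By transitivity the function is constant. The complex is therefore
\[
E^G\xrightarrow{\ 0\ }E^G\xrightarrow{\ \mathrm{id}\ }E^G\xrightarrow{\ 0\ }E^G\xrightarrow{\ \mathrm{id}\ }\cdots,
\]
which has no cohomology in positive degrees.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) A finite orbit would carry an invariant measure, so Theorem~\ref{thm:A} applies. The groups $V$ and $\Homeo(K)$ are extremely proximal full groups. For any extremely proximal group and any non-empty clopen set $W$, we have $K\preceq W$. Indeed, split $K$ into two proper clopen sets and move them into disjoint parts of $W$. This gives comparison, and it rules out invariant probability measures.

(ii) Let a countably infinite amenable group $\Gamma$ act freely on $K$, and put $G=[[\Gamma]]$. There are no finite orbits, and $M(G)$ is the set of $\Gamma$-invariant probability measures. Glasner and Liu \cite{GL} proved that, for any action of such a group on a compact zero-dimensional space, clopen sets satisfy $U\preceq W$ whenever $\mu(U)<\mu(W)$ for all invariant $\mu$. For groups of locally subexponential growth this is due to Downarowicz and Zhang \cite{DZ}. So $G$ has comparison.

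For each $\mu\in M(G)$, the orbit relation is hyperfinite almost everywhere \cite{OW}. By freeness, $\Fix(g)$ is clopen for every $g\in G$. Hence $\mu$ is hyperfinite by Lemma~\ref{lem:measurable}, and Theorem~\ref{thm:A} applies.

(iii) Let $\Lambda\leq\RR/\ZZ$ be a countably infinite subgroup. Doubling the points of $\Lambda$ turns the circle into a Cantor set on which $\Lambda$ acts freely. The full group of this action consists of the interval exchanges whose breakpoints and translation lengths lie in $\Lambda$. It is separably boundedly acyclic by (ii). Every countable subset of $\IET$ lies in such a subgroup, so Lemma~\ref{lem:compact}(ii) finishes the proof.
\end{proof}

\section{Full Groups with Arbitrary Invariant Measures}\label{sec:measures}

\subsection{The Completion in Measure}

In this subsection $G$ satisfies the hypotheses of Theorem~\ref{thm:B}. If $U$ is clopen and $\m(U)<1$, then $U$ contains no minimal set, so $K\setminus U$ is complete. The function $\ell$ extends continuously to $\overline G$.

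\begin{lemma}\label{lem:displace}
Let $H$ be $G$ or $\overline G$, and let $F\subseteq H$ be finite with $\sum_{g\in F}\ell(g)<\varepsilon\leq1/4$. Then there is $t\in H$ with $t^2=1$ and $\ell(t)\leq2\varepsilon$ such that $F$ and $tFt$ commute elementwise.
\end{lemma}

\begin{proof}
For $H=G$, the elements of $F$ are supported in a clopen set $U$ with $\m(U)<\varepsilon$. By comparison $U\preceq K\setminus U$, and we let $t$ be the corresponding swap.

Now let $H=\overline G$. For each $g\in F$, choose a sequence $g_k\in G$ converging to $g$. If the convergence is fast enough, there are clopen sets $U_1\subseteq U_2\subseteq\cdots$ such that all the $g_k$ with index $k$ are supported in $U_k$ and
\[
\m(U_1)+\sum_k\m(D_k)<\varepsilon,\qquad\text{where }D_k:=U_{k+1}\setminus U_k.
\]

We construct injections $\varphi_k\colon U_k\to K\setminus U_k$ which are piecewise in $G$. Comparison gives $\varphi_1$. Given $\varphi_k$, put $R_k:=D_k\cup\varphi_k^{-1}(D_k)$, and let $\varphi_{k+1}=\varphi_k$ on $U_{k+1}\setminus R_k$. We have $\m(R_k)\leq2\m(D_k)<1/2$. The complement of $U_{k+1}\cup\varphi_k(U_k)$ is complete and has measure more than $1/2$ for every $\mu\in M(G)$. By comparison, we can define $\varphi_{k+1}$ on $R_k$ as an injection into this complement.

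Let $t_k$ be the swap along $\varphi_k$. The elements $t_k$ and $t_{k+1}$ agree outside $R_k\cup\varphi_{k+1}(R_k)$, so $d(t_k,t_{k+1})\leq4\m(D_k)$. Thus $(t_k)$ converges to some $t\in\overline G$. For $g,g'\in F$, the elements $g_k$ and $t_kg'_kt_k$ commute. Moreover $t_k^2=1$ and $\ell(t_k)\leq2\varepsilon$. These properties pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $H\in\{G,\overline G\}$, let $H^\UU$ be the ultrapower of the abstract group $H$. Consider the normal subgroup
\[
\mathcal{N}_H:=\{(g_k)\in H^\UU\mid\lim\nolimits_{k\to\UU}\ell(g_k)=0\}.
\]
Applying Lemma~\ref{lem:displace} in each coordinate shows that $\mathcal{N}_H$ satisfies the hypothesis of Theorem~\ref{thm:ccc}. So $\mathcal{N}_H$ is boundedly acyclic.

An epimorphism with boundedly acyclic kernel induces an isomorphism in real bounded cohomology \cite[Theorem C]{MR}. This applies to both quotient maps $H^\UU\to H^\UU/\mathcal{N}_H$. The map $G\to\overline G$ preserves $\ell$ and has dense image, so it identifies the two quotients. It follows that
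\begin{equation}\label{eq:ultra}
\Hb^n(\overline G^{\,\UU};\RR)\longrightarrow\Hb^n(G^\UU;\RR)
\end{equation}
is an isomorphism.

A bounded real cochain $c$ on any group $H$ extends to $H^\UU$ by
\[
c^\UU\big((g_{0,k}),\dots,(g_{n,k})\big):=\lim_{k\to\UU}c(g_{0,k},\dots,g_{n,k}).
\]
This is a cochain map, and restriction to the diagonal copy of $H$ is a left inverse of it. Both maps are natural in $H$. So $\Hb^n(\overline G;\RR)\to\Hb^n(G;\RR)$ is a retract of the isomorphism \eqref{eq:ultra}, and is itself an isomorphism.
\end{proof}

\begin{remark}\label{rem:OE}
Let $G=[[\Gamma]]$ for a free minimal action of a countable group with a unique invariant measure $\mu$. Let $[\mathcal R]$ be the measurable full group of the orbit relation. It is complete for the metric $\mu\{x\mid gx\neq hx\}$, which agrees with $d$ on $G$.

By Rokhlin's lemma, the involutions generate a dense subgroup of $[\mathcal R]$. Each involution is a limit of swaps in $G$: approximate finitely many of the Borel pieces which it exchanges by disjoint clopen sets. Hence $\overline G=[\mathcal R]$. If $G$ has comparison, Theorem~\ref{thm:B} therefore gives $\Hb^*(G;\RR)\cong\Hb^*([\mathcal R];\RR)$.
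\end{remark}

\subsection{Non-Vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $G=[[\Gamma]]$ and let $\mu$ be an invariant probability measure for $\Gamma$, hence for $G$. By topological freeness, for $g\in G$ and $x\in K$ there is a unique $\kappa(g,x)\in\Gamma$ which agrees with $g$ near $x$. It is locally constant in $x$ and satisfies $\kappa(gh,x)=\kappa(g,hx)\kappa(h,x)$. For a bounded real cochain $f$ on $\Gamma$ define
\[
Tf(g_0,\dots,g_n):=\int_Kf\big(\kappa(g_0^{-1},x)^{-1},\dots,\kappa(g_n^{-1},x)^{-1}\big)\,d\mu(x).
\]
We have
\[
\kappa((gg_i)^{-1},x)^{-1}=\kappa(g^{-1},x)^{-1}\,\kappa(g_i^{-1},g^{-1}x)^{-1}.
\]
Together with the invariance of $f$ and of $\mu$, this shows that $Tf$ is $G$-invariant. The map $T$ is bounded and commutes with $\delta$. Since $\kappa(\gamma,x)=\gamma$ for $\gamma\in\Gamma$, the restriction of $Tf$ to $\Gamma$ is $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
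(i) Let the free group $F_2$ act by translations on its profinite completion, which is a Cantor set. The action is free and minimal, and it preserves the Haar measure. Any two clopen sets are unions of cosets of one open normal subgroup, so $[[F_2]]$ has comparison.

Any two points of an orbit are exchanged by a swap supported in arbitrarily small neighborhoods of them. Hence $[[F_2]]$ is highly transitive on each orbit. The space $\Hb^2(F_2;\RR)$ is infinite dimensional \cite{Bro,Mit}, so the claim follows from Theorem~\ref{thm:C}.

(ii) Combine Theorem~\ref{thm:C} with Corollary~\ref{cor:examples}(i).
\end{proof}

\section{Conclusion, Outlook and Further Questions}\label{sec:outlook}

Under its hypotheses, Theorem~\ref{thm:B} reduces the bounded cohomology of a full group to a problem about its invariant measures. Theorem~\ref{thm:A} gives vanishing when these measures are hyperfinite. We have not obtained a dynamical condition which is necessary and sufficient for bounded acyclicity in general.

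Hyperfiniteness is not necessary. Let $X$ be the profinite completion of $F_2$, and let $G$ be the full group on $X^{\NN}$ generated by $\bigoplus_{\NN}F_2$ and the finitary permutations of coordinates. A finite subset of $G$ involves only finitely many coordinates, so Theorem~\ref{thm:ccc} applies to $G$. But the Haar measure is not hyperfinite, because $F_2\leq G$ acts freely. A natural candidate for the exact condition uses the bounded cohomology of measured groupoids \cite{SS}.

\begin{question}
Let $G$ be a countable topological full group with comparison. Is $G$ boundedly acyclic if and only if, for every $\mu\in M(G)$, the real bounded cohomology of its groupoid of germs with respect to $\mu$ vanishes in positive degrees?
\end{question}

We do not know the answer even when all these measured groupoids are amenable, since we have not treated infinite groups of germs on sets of positive measure.

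We have also not been able to remove comparison. Boldrini and Prasad \cite{BP} showed that it can fail for minimal, topologically free actions.

\begin{question}
Is every topological full group without an invariant probability measure boundedly acyclic?
\end{question}

\appendix
\section{Measurable Hyperfiniteness}\label{app}

A countable Borel equivalence relation is hyperfinite almost everywhere if, on a conull set, it is an increasing union of Borel relations with finite classes. This property passes to Borel subrelations.

\begin{lemma}\label{lem:measurable}
Let $G$ be a topological full group and $\mu\in M(G)$. Suppose that $\mu(\partial\Fix(g))=0$ for all $g\in G$, and that the orbit relation of every finitely generated subgroup is hyperfinite $\mu$-almost everywhere. Then $\mu$ is hyperfinite in the sense of Definition~\ref{def:hyperfinite}.
\end{lemma}

\begin{proof}
Let $F=F^{-1}$ be a finite subset containing $1$, and let $\varepsilon>0$. By hypothesis there are a Borel relation with finite classes, an integer $r$ and a Borel set $N_0$ with $\mu(N_0)<\varepsilon$ such that, for $x\notin N_0$, the class of $x$ contains $Fx$ and has at most $r$ points. So the components of the graph of $F$ on $K\setminus N_0$ have at most $r$ points. Choose a clopen set $N_1$ with $\mu(N_0\triangle N_1)<\varepsilon/|F^r|$.

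Let $L$ be the set of points outside $N_1$ whose component in the graph on $K\setminus N_1$ has more than $r$ points. Equivalently, more than $r$ points can be reached from them by paths of length at most $r$ which avoid $N_1$. If $F^rx$ misses $N_0\triangle N_1$, then $x\notin L$. Hence $\mu(L)<\varepsilon$.

Whether $x\in L$ depends only on which of the points $wx$, $w\in F^r$, coincide and which lie in $N_1$. So the boundary of $L$ is contained in the null set
\[
\bigcup_{w,w'\in F^r}\partial\Fix(w^{-1}w').
\]
Thus the closure of $L$ has a clopen neighborhood $N_2$ with $\mu(N_2)<\varepsilon$. The set $N_1\cup N_2$ cuts $F$ and has measure less than $3\varepsilon$.
\end{proof}

\end{document}
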